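# Simulating sticky diffusions to any order, in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang and Holmes-Cerfon gave a scheme of weak order 1 for one-dimensional sticky diffusions, assuming that the backward equation has a smooth solution. For every $p$, we construct a Markov chain of weak order $p$ with bounded cost per step. It works in any dimension, on curved domains, and with boundary dynamics unrelated to the interior dynamics. Suppose the boundary dynamics are elliptic, which is no restriction in dimension one. Then no assumption on the backward equation is needed. With $N$ steps the error is $O(N^{-p})$ for Hölder test functions and $O(N^{-p}\log^{p+1}N)$ in total variation. On bounded domains the error constants are uniform in time.

## 1. Setting and results

### 1.1 The process

Let $D\subset\mathbb R^d$ be a half-space, or a bounded connected open set with $C^\infty$ boundary. Write $\Gamma=\partial D$ and let $n$ be the inward unit normal. Let $r(x)$ be the signed distance to $\Gamma$, positive in $D$. For $x$ near $\Gamma$, let $\pi(x)$ be the nearest point of $\Gamma$. Put

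$$L=\tfrac12 a:\nabla^2+b\cdot\nabla\ \text{ on }\bar D,\qquad G=V_0+\tfrac12\sum_{i\ge1}V_i^2\ \text{ on }\Gamma,\qquad B=G+\rho\,\partial_n .$$

The $V_i$ are finitely many vector fields tangent to $\Gamma$. All coefficients are in $C_b^\infty$, the matrix $a$ is uniformly positive definite, and $\inf\rho>0$. The operator $G$ may be degenerate or zero.

Let $\mathcal A=1_DL+1_\Gamma B$. The *sticky diffusion* is a continuous $\bar D$-valued process $Y$ such that

$$f(t,Y_t)-\int_0^t(\partial_s+\mathcal A)f(s,Y_s)\,ds$$

is a martingale for all $f\in C_b^{1,2}$. Its existence is classical [11; 12, Theorem IV.7.2]. Put $P_t\phi(x)=\mathbb E_x\phi(Y_t)$. Every $C_b^{1,2}$ solution of

$$\partial_tu=Lu\ \text{ on }\bar D,\qquad \partial_tu=Bu\ \text{ on }\Gamma,\qquad u(0)=\phi \tag{1}$$

equals $P_t\phi$. The process in [1] is the case $D=(0,\infty)$, $a=\sigma^2$, $G=0$, $\rho=\sigma^2(0)/(2\kappa)$.

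We use the following notation.

- $\|f\|_k$ is the $C_b^k$ norm, and $[f]_k=\inf_{c\in\mathbb R}\|f-c\|_k$.
- $\|f\|_{C^{0,\alpha}}$ is the Hölder norm for $0<\alpha\le1$, and the supremum norm for $\alpha=0$.
- $f$ is *$k$-compatible* if $L^{j+1}f=BL^jf$ on $\Gamma$ for $0\le j<k$.
- A solution of (1) is *$p$-regular* if $\partial_t^j\partial_x^\nu u$ is bounded and continuous for $2j+|\nu|\le2p+2$.

For a $p$-regular solution, $\partial_t^ju=L^ju$ for $j\le p+1$, and each $u(t)$ is $p$-compatible.

### 1.2 Previous results

We compare methods by their error after $N$ steps.

- Jiang and Holmes-Cerfon [1] obtain $O(N^{-1})$ for $d=1$, assuming that $u$ has four bounded space derivatives and a bounded second time derivative. They list three open directions: several dimensions with separate boundary dynamics, higher order, and long-time accuracy.
- Sharma [2] obtains $O(N^{-1})$ on smooth bounded domains when $G=0$, also assuming that $u$ is smooth.
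- Meier, Li and Zhang use continuous-time chains with spatial step $\Delta$, which make about $\Delta^{-2}$ jumps per unit time. For $d=1$ they prove order 2 in $\Delta$, including for the transition density [3]. In several dimensions, with flat boundary faces and boundary diffusion, they prove essentially order 1 in $\Delta$ [4]. These rates correspond to $N^{-1}$ and $N^{-1/2}$.

For instantaneous reflection, schemes of orders 1 and 2 are given in [5]. Recent work also treats sticky diffusions on networks [14] and exact sampling for the sticky CIR process [15].

To my knowledge, no rate better than $N^{-1}$ was known for sticky diffusions with general coefficients, even for $d=1$. I know of no rate for a simulation scheme on a curved boundary that carries its own diffusion.

### 1.3 New results

Cost is counted in arithmetic operations, random draws, and evaluations of the coefficients, the boundary charts and their derivatives.

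**Theorem 1 (any order, dimension and boundary dynamics).** Let $p\ge1$. There are $h_0,C>0$ and Markov kernels $Q_h$ on $\bar D$, $0<h\le h_0$, whose cost per step is bounded independently of $h$, with the following property. If (1) has a $p$-regular solution on $[0,T]$ and $T=Nh$, then

$$\|Q_h^N\phi-P_T\phi\|_0\le C\,T\,h^p\sup_{t\le T}\|u(t)\|_{2p+2}.$$

For rough test functions we shorten the steps near the final time. Given $\alpha\in[0,1]$, put $\beta=1-\alpha/(4p)$ and

$$\tau_0=T,\qquad h_k=h\min(1,\tau_k)^\beta,\qquad \tau_{k+1}=\tau_k-h_k. \tag{2}$$

Let $\zeta=h^{p(2d+4)}$. Set $\delta=(2h)^{4p/\alpha}$ if $\alpha>0$, and $\delta=h^{2p}\zeta^2$ if $\alpha=0$. Run $X_0=x$, $X_{k+1}\sim Q_{h_k}(X_k,\cdot)$, and stop at the first $N$ with $\tau_N\le\delta$.

For total variation we add one small final perturbation. With $W$ independent and uniform on the unit ball, set

$$\widehat X=\Pi(X_N+\zeta W),\qquad \Pi(y)=\begin{cases}y,&r(y)>\zeta,\\ \pi(y),&|r(y)|\le\zeta.\end{cases}\tag{3}$$

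**Theorem 2 (no assumption on $u$).** Suppose that $d=1$, or that $G$ is uniformly elliptic on $\Gamma$. Fix $t_0\in(0,1]$. Let $T\ge t_0$ and let $h$ be sufficiently small.

(a) The hypothesis of Theorem 1 holds for every $(p+1)$-compatible $\phi\in C_b^\infty$.

(b) If $0<\alpha\le1$, then $N\le(T+4p/\alpha)/h$ and
$$|\mathbb E\phi(X_N)-\mathbb E_x\phi(Y_T)|\le Ch^p\|\phi\|_{C^{0,\alpha}}.$$

(c) If $\alpha=0$, then $N\le(T+C\log(1/h))/h$ and
$$\|\operatorname{Law}(\widehat X)-\operatorname{Law}_x(Y_T)\|_{TV}\le Ch^p\log(1/h).$$

The constants do not depend on $x$, $h$ or $\phi$. If $D$ is bounded, they do not depend on $T$ either. In that case, taking $T$ to be a suitable multiple of $\log(1/h)$, the bound in (c) also holds with the stationary law in place of $\operatorname{Law}_x(Y_T)$.

Part (b) covers the test function $\phi(x)=x$ on an interval with sticky endpoints, although it violates the compatibility conditions. Part (c) covers the sticking probability $\mathbb P(Y_T\in\Gamma)$.

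The general kernel solves a linear program of fixed size at each step near $\Gamma$. In two cases this can be avoided.

**Theorem 3 (closed forms).** The explicit schemes of Section 6 have error $O(h^p)$ at time $T=Nh$, for $p$-regular solutions, in these cases:

- $p=1$, with any $d$ and any $G$;
- $p=2$, with $d=1$.

**Scope.** These are new schemes, and they require smoother coefficients than [1]. Linearly growing coefficients on the half-line are treated in Remark 7. Corners are not covered. The size of the linear program is not estimated, and the constants depend on $p$, $d$ and the coefficients.

**Borrowed ideas.** Choosing at random between a boundary move and an interior move comes from [1]. Moment matching on lattices appears in [8, 9], and [8] studies it by linear programming duality. Cubature and graded meshes come from [6, 7]. The main new step is Proposition 4, where Hopf's lemma shows that the matching probabilities can be chosen nonnegative at every order.

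## 2. The scheme

Fix $p$, and write $\Theta_h^L=\sum_{j=0}^p h^jL^j/j!$ and $\Theta_h^G=\sum_{j=0}^p h^jG^j/j!$.

### 2.1 Standard ingredients

We start from two ordinary schemes of order $p$. The first is a kernel $R_h^D(x,\cdot)$, defined for $r(x)>K\sqrt h$. The second is a kernel $R_h^\Gamma(z,\cdot)$ on $\Gamma$. Both have a bounded number of atoms, move a distance at most $K\sqrt h$, and satisfy

$$|R_h^Df-\Theta_h^Lf|\le Ch^{p+1}\|f\|_{2p+2},\qquad |R_h^\Gamma g-\Theta_h^Gg|\le Ch^{p+1}\|g\|_{2p+2}. \tag{4}$$

Such kernels exist by the cubature theorem of Lyons and Victoir [6]. It provides finitely many bounded-variation paths $\omega$ on $[0,1]$, with probability weights. Their averaged iterated integrals of degree at most $2p+1$ equal the expected iterated Stratonovich integrals of Brownian motion. Here $dt$ has degree 2.

Pick a path according to its weight and solve
$$d\xi=hV_0(\xi)\,dt+\sqrt h\sum_iV_i(\xi)\,d\omega^i,\qquad \xi(0)=z.$$
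Expand $g(\xi(1))$ in iterated integrals. The terms of degree at most $2p+1$ average to $\Theta_h^Gg(z)$, and the remainder is $O(h^{p+1}\|g\|_{2p+2})$.

One may replace $\xi(1)$ by its own truncated expansion, projected onto $\Gamma$. This moves it by $O(h^{p+1})$, so no ODE has to be solved. The same construction, without projection, applies to $L$ using the columns of $a^{1/2}$.

For $r(x)>K\sqrt h$ we set $Q_h(x,\cdot)=R_h^D(x,\cdot)$. It remains to define $Q_h$ in the *layer* $\{0\le r\le K\sqrt h\}$.

### 2.2 Coordinates in the layer

For $z\in\Gamma$, choose measurably a linear isometry $E_z:\mathbb R^{d-1}\to T_z\Gamma$. Define

$$\Phi_z(t,y)=z_y+t\,n(z_y),\qquad z_y=\pi(z+E_zy).$$

This is a chart of $\bar D$ on a half-ball of fixed radius. The chart and its inverse have derivatives bounded uniformly in $z$. In it, $\partial_n$ is the first partial derivative.

For $x$ in the layer, put

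$$\epsilon=\sqrt h,\quad z=\pi(x),\quad s=r(x)/\epsilon\in[0,K],\quad \Psi(\xi)=\Phi_z(\epsilon\xi).$$

Here $\xi=(\xi_1,y)$ lies in $\mathbb H=\{\xi_1\ge0\}$, and $x=\Psi(se_1)$. We identify functions near $z$ with functions of $\xi$.

The operators $hL$, $hG$ and $hB$ become $L_\epsilon$, $G_\epsilon$ and

$$B_\epsilon=G_\epsilon+\epsilon\rho_\epsilon\partial_1,\qquad \rho_\epsilon=\rho\circ\Psi .$$

On bounded sets, the coefficients of $L_\epsilon$ and $G_\epsilon$ are within $O(\epsilon)$, in every $C^k$ norm, of those of their second-order parts frozen at $0$.

### 2.3 The linear program

Let $\mathcal K$ be the space of polynomials $q(\xi)$ of degree at most $2p+1$ such that

$$\partial_y^\nu\big[(L_\epsilon-B_\epsilon)L_\epsilon^jq\big](0)=0\qquad\text{whenever }|\nu|+2j+2\le2p+1. \tag{5}$$

Write $Rq$ for the integral of $q$ against $R_h^\Gamma(z,\cdot)$. Define

$$\Lambda q=Rq+\sum_{j=0}^p\frac{L_\epsilon^jq(se_1)-L_\epsilon^jq(0)}{j!}+\epsilon\sum_{i+j\le p}\frac{G_\epsilon^i\big[\rho_\epsilon\partial_1L_\epsilon^jq\big](0)}{(i+j+1)!}. \tag{6}$$

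Let $S_m=\{\xi\in2^{-m}\mathbb Z^d\cap\mathbb H:\ |\xi|_\infty\le m\}$.

**Proposition 4.** There are $m$ and $h_0>0$ with the following property. For every $h\le h_0$ and every $x$ in the layer, there are $w_*\ge0$ and $w_\xi\ge0$ such that

$$w_*Rq+\sum_{\xi\in S_m}w_\xi\,q(\xi)=\Lambda q\qquad\text{for all }q\in\mathcal K. \tag{7}$$

Since $1\in\mathcal K$ and $\Lambda1=1$, the weights sum to 1. We define

$$Q_h(x,\cdot)=w_*R_h^\Gamma(z,\cdot)+\sum_{\xi\in S_m}w_\xi\,\delta_{\Psi(\xi)} .$$

The size of (7) is bounded independently of $h$. By Carathéodory's theorem, some nonnegative solution is supported on linearly independent columns. Trying the possible supports in a fixed order finds one in a bounded number of operations. It also makes the weights Borel functions of $x$.

The terms with $i+j=p$ in (6) are no larger than the permitted local error, but they cannot be dropped. Take $L=\frac12\partial_x^2$, $p=1$ and $x=0$. Without them, (7) would require both $\mathbb EX_1^3=0$ and $\mathbb E(X_1+\rho X_1^2)=\rho h$, which is impossible for $X_1\ge0$.

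## 3. Proof of Theorem 1

### 3.1 Proof of Proposition 4

**Step 1: duality and compactness.** Suppose the claim fails. Then for each $m$ there are $h_m\le m^{-4}$ and a point $x_m$ of the layer for which (7) has no nonnegative solution. By Farkas' lemma there is a polynomial $q_m$ in the corresponding space $\mathcal K$ with

$$q_m\ge0\text{ on }S_m,\qquad Rq_m\ge0,\qquad \Lambda q_m<0. \tag{8}$$

Normalize its coefficient vector to have length 1. Along a subsequence, $q_m\to q\ne0$, $s_m\to s$ and $\rho(z_m)\to\rho_0>0$. We may also assume that, with coefficients converging in $C^\infty_{\rm loc}$,

$$L_{\epsilon_m}\to L_0=\tfrac12a_0:\nabla^2,\qquad G_{\epsilon_m}\to G_0=\tfrac12A:\nabla_y^2 .$$

Here $a_0>0$ and $A\ge0$ are constant matrices. The sets $S_m$ increase to a dense subset of $\mathbb H$, so $q\ge0$ on $\mathbb H$.

The polynomial $(L_0-G_0)L_0^jq(0,y)$ has degree at most $2p-1-2j$. By the limit of (5), all its coefficients vanish. Hence $L_0^jq=G_0^jq$ on $\partial\mathbb H$ for every $j$.

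**Step 2: a positive solution of the limiting equation.** Put $v(t,\xi)=\sum_{j\le p}t^jL_0^jq(\xi)/j!$. Since $L_0^{p+1}q=0$, we have $\partial_tv=L_0v$. By Step 1,

$$v(t,0,y)=\mathbb E\,q(0,y+\sqrt t\,Z)\ge0,\qquad Z\sim N(0,A). \tag{9}$$

Let $M$ be a Brownian motion with covariance $a_0$, started at $\xi$ with $\xi_1>0$. Optional stopping and (9) give, for $t>0$,

$$v(t,\xi)\ge\mathbb E\big[q(M_t);\ M\text{ does not hit }\partial\mathbb H\text{ by time }t\big]>0 .$$

The last inequality holds because the event has positive probability and $q>0$ almost everywhere in $\mathbb H$.

Hopf's boundary lemma for parabolic equations [13, Chapter 3] now gives

$$\partial_1v(t,0,y)>0\qquad\text{whenever }t>0\text{ and }v(t,0,y)=0. \tag{10}$$

**Step 3: the limit point is a boundary zero of $v$.** Multiply $q_m\circ\Psi^{-1}$ by a cutoff of fixed size around $z_m$. Since $\deg q_m\le2p+1$, the product has $C^{2p+2}$ norm $O(\epsilon_m^{-2p-1})$. So (4) gives

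$$Rq_m=\sum_{j\le p}\frac{G_{\epsilon_m}^jq_m(0)}{j!}+O(\epsilon_m)\longrightarrow v(1,0).$$

By (6), $\Lambda q_m\to v(1,se_1)$. This limit is at most $0$ by (8). Step 2 therefore forces $s=0$ and $v(1,0)=0$.

**Step 4: the next-order terms are positive.** By (10), $c_1:=\partial_1v(1,0)>0$.

For $0<t<1$, (9) gives $\mathbb E\,v(t,0,\sqrt{1-t}\,Z)=v(1,0)=0$. The integrand is nonnegative, so it vanishes almost surely. By (10) again,

$$c_2:=\rho_0\int_0^1\mathbb E\,\partial_1v(t,0,\sqrt{1-t}\,Z)\,dt>0 .$$

For a polynomial $g(y)$ we have $\mathbb Eg(\sqrt{1-t}\,Z)=\sum_i(1-t)^iG_0^ig(0)/i!$. Using $\int_0^1(1-t)^it^j\,dt=i!\,j!/(i+j+1)!$, we obtain

$$c_2=\rho_0\sum_{i+j\le p}\frac{G_0^i\partial_1L_0^jq(0)}{(i+j+1)!}.$$

Terms with $i+j>p$ vanish because $\deg q\le2p+1$.

Thus the last sum in (6) tends to $c_2$. By the mean value theorem, the first sum equals $s_m(c_1+o(1))$. Since $Rq_m\ge0$,

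$$\Lambda q_m\ge s_m(c_1+o(1))+\epsilon_m(c_2+o(1))>0$$

for large $m$. This contradicts (8). ∎

### 3.2 Local and global error

**Lemma 5.** If $f\in C_b^{2p+2}$ is $p$-compatible, then $\|Q_hf-\Theta_h^Lf\|_0\le Ch^{p+1}[f]_{2p+2}$.

*Proof.* Both operators fix constants, so it suffices to prove the bound with $\|f\|_{2p+2}$. Write $\mathcal O$ for a term bounded by $Ch^{p+1}\|f\|_{2p+2}$. Outside the layer the claim is (4).

In the layer, let $q$ be the Taylor polynomial of $f\circ\Psi$ at $0$ of degree $2p+1$. The conditions (5) involve only derivatives at $0$ of order at most $2p+1$, so $q\in\mathcal K$. On bounded sets, $f\circ\Psi-q$ and its derivatives up to order $2p+2$ are $\mathcal O$. Hence (7) gives

$$Q_hf(x)=\Lambda q+\mathcal O=\Lambda(f\circ\Psi)+\mathcal O .$$

In the original coordinates,

$$\Lambda(f\circ\Psi)=R_h^\Gamma f(z)+\Theta_h^Lf(x)-\Theta_h^Lf(z)+\sum_{i+j\le p}\frac{h^{i+j+1}}{(i+j+1)!}\,G^i(\rho\,\partial_nL^jf)(z).$$

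Compatibility and induction give, on $\Gamma$ and for $k\le p$,

$$L^kf=G^kf+\sum_{i+j=k-1}G^i(\rho\,\partial_nL^jf).$$

So the terms with $i+j<p$ add up to $\Theta_h^Lf(z)-\Theta_h^Gf(z)$. The terms with $i+j=p$ are $\mathcal O$. Finally, $R_h^\Gamma f(z)-\Theta_h^Gf(z)=\mathcal O$ by (4). ∎

**Lemma 6.** Let $\tau_0>\dots>\tau_N\ge0$ with $h_k=\tau_k-\tau_{k+1}\le h_0$. Let $X_0=x$ and $X_{k+1}\sim Q_{h_k}(X_k,\cdot)$. If $u$ is a $p$-regular solution on $[\tau_N,\tau_0]$, then

$$|\mathbb Eu(\tau_N,X_N)-u(\tau_0,x)|\le C\sum_{k<N}h_k^{p+1}\sup_{\tau_{k+1}\le t\le\tau_k}[u(t)]_{2p+2}.$$

*Proof.* The difference equals $\sum_k\mathbb E\big[(Q_{h_k}u(\tau_{k+1})-u(\tau_k))(X_k)\big]$. Taylor's formula in time gives

$$\|u(\tau_k)-\Theta^L_{h_k}u(\tau_{k+1})\|_0\le h_k^{p+1}\sup_{\tau_{k+1}\le t\le\tau_k}\|L^{p+1}u(t)\|_0 .$$

Now apply Lemma 5 to $u(\tau_{k+1})$. ∎

Taking $\tau_k=T-kh$ proves Theorem 1.

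**Remark 7 (linear growth).** Let $D=(0,\infty)$ and $a=\sigma^2$. Assume only that $\sigma(0)\neq0$, and that $\sigma$ and $b-\sigma\sigma'/2$ have bounded derivatives of all positive orders. The layer kernel is unaffected, because it uses the coefficients only near $0$.

Use the cubature step with exact flows for $x>2K\sqrt h$. Its increment $\Delta$ satisfies $|\Delta|\le K\sqrt h(1+x)$ and $|\mathbb E\Delta|\le Ch(1+x)$. The bounds in (4) and in the time expansion acquire a factor $C\,V(x)$, where $V(x)=1+x^{2p+2}$.

We have $Q_hV\le(1+Ch)V$. Outside the layer this follows from the binomial formula, and inside it from $X_1=O(\sqrt h)$. So if $u$ has the continuous derivatives required above and $\sup_t\|u(t)\|_{2p+2}<\infty$, the same telescoping sum gives

$$|Q_h^N\phi(x)-u(T,x)|\le C(1+x^{2p+2})\,h^p .$$

For $p=1$ this is the form of the bound in [1].

## 4. Regularity of the backward equation

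In this section and the next, $d=1$ or $G$ is uniformly elliptic. We treat $\rho\partial_n$ as a lower-order perturbation of a triangular system, a familiar device for Wentzell problems.

For noninteger $\gamma>0$, let $H^\gamma$ be the parabolic Hölder space $C^{\gamma/2,\gamma}$ on $[0,T]\times\bar D$ or $[0,T]\times\Gamma$, with norm $|\cdot|_\gamma$. Let $H_0^\gamma$ be the subspace where $\partial_t^jv(0)=0$ for $2j<\gamma$.

We use classical Schauder theory [10, Chapter IV, Theorems 5.1 and 5.2]. For $\gamma>2$, the following maps are isomorphisms:

$$\partial_t-G:\ H_0^\gamma(\Gamma)\to H_0^{\gamma-2}(\Gamma),$$
$$v\mapsto\big((\partial_t-L)v,\ v|_\Gamma\big):\ H_0^\gamma(\bar D)\to H_0^{\gamma-2}(\bar D)\times H_0^\gamma(\Gamma).$$

For compact $\Gamma$, the first is the standard version of the Cauchy problem on a closed manifold. For $d=1$ it is integration in time. We also use the standard interpolation inequalities and the product bound $|fg|_\gamma\le C(|f|_\gamma\sup|g|+|g|_\gamma\sup|f|)$.

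**Lemma 8.** For noninteger $\gamma>2$, the map $\mathcal Tv=\big((\partial_t-L)v,(\partial_t-B)v\big)$ is an isomorphism from $H_0^\gamma(\bar D)$ onto $H_0^{\gamma-2}(\bar D)\times H_0^{\gamma-2}(\Gamma)$.

*Proof.* For $\vartheta\in[0,1]$, define $\mathcal T_\vartheta$ by replacing $B$ with $G+\vartheta\rho\partial_n$. The map $\mathcal T_0$ is an isomorphism: solve first on $\Gamma$, then solve the Dirichlet problem. Hence

$$|v|_\gamma\le C\big(|\mathcal T_\vartheta v|_{\gamma-2}+|v|_{\gamma-1}\big).$$

By interpolation, $|v|_{\gamma-1}$ may be replaced by $\sup|v|$.

Let $F=\sup|\mathcal T_\vartheta v|$ and $w=\pm v-tF-\eta e^{C't}(1+|x|^2)$, where $\eta>0$ and $C'$ is large. Both components of $\mathcal T_\vartheta w$ are negative, and $w$ attains its maximum. This cannot happen at an interior point with $t>0$. Nor can it happen on $\Gamma$ with $t>0$, since there $\partial_tw\ge0$, $Gw\le0$ and $\partial_nw\le0$. So $w\le0$, and letting $\eta\to0$ gives $\sup|v|\le TF$.

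Thus $|v|_\gamma\le C|\mathcal T_\vartheta v|_{\gamma-2}$ uniformly in $\vartheta$. The method of continuity finishes the proof. ∎

Let $\phi\in C_b^\infty$ be $k$-compatible, with $k\ge1$, and put $w=\sum_{j\le k}t^jL^j\phi/j!$. Then

$$\mathcal Tw=-\frac{t^k}{k!}\big(L^{k+1}\phi,\ BL^k\phi\big)\in H_0^{2k-3/2}\times H_0^{2k-3/2}.$$

By Lemma 8, $w$ can be corrected to a solution of (1) in $H^{2k+1/2}$. The case $k=p+1$ proves Theorem 2(a).

The 1-compatible functions in $C_b^\infty$ are uniformly dense among bounded uniformly continuous functions. Indeed, given $\phi\in C_b^\infty$, add

$$\Big(\frac{B\phi-L\phi}{n\cdot an}\Big)(\pi(x))\;r(x)^2\,\chi\big(r(x)/\eta\big),$$

where $\chi$ is a cutoff equal to 1 near $0$. The sum is 1-compatible, and the change is $O(\eta^2)$. It follows that $P_t$ is a strongly continuous contraction semigroup on bounded uniformly continuous functions.

Write $\bar t=\min(t,1)$.

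**Lemma 9.** Let $\phi$ be bounded and uniformly continuous. Then $P_t\phi$ is smooth and solves the equations in (1) for $t>0$. For $\alpha\in[0,1]$,

$$\|P_t\phi\|_k\le C_k\,\bar t^{\,-k/2}\|\phi\|_0, \tag{11}$$
$$\|P_t\phi-\phi\|_0\le C\,t^{\alpha/2}\|\phi\|_{C^{0,\alpha}}, \tag{12}$$
$$[P_t\phi]_k\le C_k\,\bar t^{\,(\alpha-k)/2}e^{-ct}\|\phi\|_{C^{0,\alpha}}\qquad(k\ge2). \tag{13}$$

Here $c>0$ if $D$ is bounded, and $c=0$ otherwise.

*Proof of (11).* By density we may assume that $\phi$ is smooth and 1-compatible, with $\|\phi\|_0\le1$. Then $u=P_t\phi$ lies in $H^{5/2}$ and $|u|\le1$.

For $0<\tau\le1$, let $M_\gamma(\tau)$ be the $H^\gamma$ norm of $u$ on $[\tau,2]\times\bar D$. Let $\chi_\tau(t)=\chi_1(t/\tau)$, where $\chi_1$ is smooth, vanishes on $[0,2/3]$ and equals 1 on $[1,\infty)$. Then $\mathcal T(\chi_\tau u)=(\chi_\tau'u,\chi_\tau'u)$. Lemma 8 and the product bound give, successively for $\gamma=\frac52,\frac92,\dots$, that $M_\gamma(\tau)$ is finite and

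$$M_\gamma(\tau)\le C\tau^{-1}M_{\gamma-2}(\tau/2)+C\tau^{-\gamma/2}. \tag{14}$$

For $\gamma=5/2$, insert the interpolation inequality $M_{1/2}\le\eta\tau M_{5/2}+C(\eta\tau)^{-1/4}$. This gives

$$M_{5/2}(\tau)\le C\eta\,M_{5/2}(\tau/2)+C_\eta\tau^{-5/4}.$$

The quantity $\sup_\tau\tau^{5/4}M_{5/2}(\tau)$ is finite because $u\in H^{5/2}$. Choosing $\eta$ small bounds it by a constant independent of $\phi$.

Induction in (14) now gives $M_\gamma(\tau)\le C\tau^{-\gamma/2}$. Interpolating with $|u|\le1$ proves (11) for $t\le1$. The semigroup property extends it to $t>1$.

*Proof of (12).* We may assume $\alpha>0$ and $t\le1$. The martingale problem gives $\|P_tg-g\|_0\le Ct\|g\|_2$. Extend $\phi$ to $\mathbb R^d$ and mollify it at scale $\sqrt t$. The result $g$ satisfies $\|g-\phi\|_0+t\|g\|_2\le Ct^{\alpha/2}\|\phi\|_{C^{0,\alpha}}$, which proves (12).

*Proof of (13).* For $t\le1$, (11) and (12) give

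$$\|P_t\phi-P_{2t}\phi\|_k=\|P_t(\phi-P_t\phi)\|_k\le Ct^{(\alpha-k)/2}\|\phi\|_{C^{0,\alpha}}.$$

Sum this over $t,2t,4t,\dots$ until the time exceeds $1/2$, and bound the last term by (11). This proves (13) for $t\le1$.

For $t\ge1$, (11) gives $[P_t\phi]_k\le C\operatorname{osc}P_{t-1}\phi$. This settles the half-space. For bounded $D$, it suffices to show that $\operatorname{osc}P_2\phi\le\vartheta\operatorname{osc}\phi$ for some $\vartheta<1$.

If not, there are continuous $\phi_j$ with values in $[0,1]$ and $\operatorname{osc}P_2\phi_j\to1$. By (11), a subsequence of $P_t\phi_j$ converges on $[1,2]\times\bar D$ to a smooth solution $w$. It has values in $[0,1]$, and $w(2,\cdot)$ attains both $0$ and $1$.

By the strong maximum principle, $w>0$ in $D$ at all times close to or equal to 2. So $w(2,z)=0$ for some $z\in\Gamma$. At that point $\partial_tw\le0$ and $Gw\ge0$, while Hopf's lemma gives $\partial_nw>0$. This contradicts $\partial_tw=Bw$. ∎

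For bounded $D$, the contraction of the oscillation also yields a unique stationary law $\mu_\infty$, with

$$\|\operatorname{Law}_x(Y_t)-\mu_\infty\|_{TV}\le Ce^{-ct}. \tag{15}$$

## 5. Proof of Theorem 2(b) and (c)

### 5.1 The graded mesh

For $h\le1/2$, the choice of $\delta$ ensures $h_k\le\tau_k/2$ for all $k<N$. So $\tau_N\ge\delta/2$, and

$$N\le h^{-1}\int_{\delta/2}^T\bar t^{\,-\beta}\,dt .$$

This gives both bounds on $N$.

Apply Lemma 6 and (13). Since $\tau_k\le2\tau_{k+1}$ and $\beta p+\alpha/2-p-1=\alpha/4-1$,

$$|\mathbb EP_{\tau_N}\phi(X_N)-P_T\phi(x)|\le Ch^p\|\phi\|_{C^{0,\alpha}}\int_{\delta/2}^T\bar t^{\,\alpha/4-1}e^{-ct}\,dt. \tag{16}$$

The integral is $O(1)$ if $\alpha>0$ and $O(\log(1/h))$ if $\alpha=0$. These bounds are uniform in $T$ when $c>0$.

If $\alpha>0$, (12) gives $\|P_{\tau_N}\phi-\phi\|_0\le C(2h)^{2p}\|\phi\|_{C^{0,\alpha}}$. Together with (16), this proves (b).

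### 5.2 The final perturbation

Let $J\phi(x)=\mathbb E\,\phi(\Pi(x+\zeta W))$, as in (3).

**Lemma 10.** Let $\phi$ be Lipschitz with $\|\phi\|_0\le1$, and let $\zeta$ be small. Then

$$\|J\phi\|_{C^{0,1}}\le C/\zeta,\qquad \|P_T(J\phi-\phi)\|_0\le C\zeta^{1/(2d+4)}\quad(T\ge t_0).$$

The constant does not depend on $\phi$ or $T$.

*Proof.* Let $\tilde\phi=\phi\circ\Pi$ on $\{r\ge-\zeta\}$ and $\tilde\phi=0$ elsewhere. Let $k_\zeta$ be the density of $\zeta W$. Then $J\phi=k_\zeta*\tilde\phi$. The first bound follows from $\|k_\zeta(\cdot+v)-k_\zeta\|_{L^1}\le C|v|/\zeta$.

Put $\psi=J\phi-\phi$ and fix $x_0\in\bar D$. Define

$$\omega(x)=e^{-\sqrt{1+|x-x_0|^2}},\qquad d\mu=\omega\Big(1_D\,dx+\frac{n\cdot an}{2\rho}\,dS\Big),$$

where $dS$ is surface measure on $\Gamma$. All derivatives of $\omega$ are $O(\omega)$. The constants below are uniform in $x_0$.

**Step 1: $\psi$ is weakly small.** We claim that

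$$\Big|\int g\psi\,d\mu\Big|\le C\zeta\|g\|_1\qquad(g\in C_b^1). \tag{17}$$

For the interior part, the function $\tilde g=1_D\,\omega g$ has BV norm at most $C\|g\|_1$. Hence

$$\Big|\int\tilde g\,(k_\zeta*\tilde\phi-\tilde\phi)\,dx\Big|\le\|k_\zeta*\tilde g-\tilde g\|_{L^1}\le C\zeta\|g\|_1 .$$

In $D$, the functions $\tilde\phi$ and $\phi$ differ only on $\{0<r\le\zeta\}$, which has weighted volume $O(\zeta)$.

For the boundary part, $J\phi(z)=\mathbb E\,\phi(\pi(z+\zeta W))$ on $\Gamma$. For fixed $W$, the map $z\mapsto\pi(z+\zeta W)$ is a diffeomorphism of $\Gamma$ within $O(\zeta)$ of the identity in $C^1$. Changing variables proves (17).

**Step 2: an energy inequality.** For $g\in C_b^2$ with $g\ge0$,

$$\int\mathcal Ag\,d\mu\le C\int g\,d\mu. \tag{18}$$

To see this, integrate $\int_D\omega Lg$ by parts twice. The only term containing a normal derivative of $g$ is $-\frac12\int_\Gamma\omega\,(n\cdot an)\,\partial_ng\,dS$. It cancels the contribution of $\rho\partial_ng$ to the left side of (18). All other derivatives of $g$ are tangential and can be integrated by parts on $\Gamma$. What remains is bounded by $C\int g\,d\mu$.

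**Step 3: conclusion.** Let $U(t)=\int_0^tP_s\psi\,ds$ for $t\le2$. Since $\psi$ is Lipschitz, (13) shows that this integral converges in $C_b^2$. Hence $\partial_tU=\mathcal AU+\psi$. Since $\|\psi\|_0\le2$, (11) gives $\|U(t)\|_1\le C$.

Using $2U\mathcal AU\le\mathcal A(U^2)$ together with (17) and (18),

$$\frac d{dt}\int U^2\,d\mu\le C\int U^2\,d\mu+C\zeta .$$

Since $U(0)=0$, we get $\int U^2\,d\mu\le C\zeta$.

The bound $\|U(t)\|_1\le C$ implies $\int U^2\,d\mu\ge c'|U(t,x_0)|^{d+2}$, by integrating over a ball of radius proportional to $|U(t,x_0)|$. As $x_0$ was arbitrary, $\|U(t)\|_0\le C\zeta^{1/(d+2)}$.

By (11), $\|\partial_t^2U\|_0\le C$ on $[t_0,2]$. So for $0<\eta\le1$,

$$\|P_{t_0}\psi\|_0\le\eta^{-1}\|U(t_0+\eta)-U(t_0)\|_0+C\eta .$$

Take $\eta=\zeta^{1/(2d+4)}$, and use that $P_{T-t_0}$ is a contraction. ∎

To prove (c), let $\phi$ be as in Lemma 10 and put $f=J\phi$. Then

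$$\mathbb E\phi(\widehat X)-P_T\phi(x)=\mathbb E(f-P_{\tau_N}f)(X_N)+\big[\mathbb EP_{\tau_N}f(X_N)-P_Tf(x)\big]+P_T(f-\phi)(x).$$

- The first term is $O(\sqrt\delta/\zeta)=O(h^p)$, by (12) and Lemma 10.
- The second is $O(h^p\log(1/h))$, by (16) with $\alpha=0$.
- The third is $O(\zeta^{1/(2d+4)})=O(h^p)$, by Lemma 10.

None of these bounds depends on the Lipschitz constant of $\phi$. The supremum over Lipschitz functions bounded by 1 is the total variation norm, so (c) follows. The statement about the stationary law follows from (15). ∎

## 6. Closed-form schemes: proof of Theorem 3

Outside the layer we keep $R_h^D$. Inside it, write $r=r(x)$. In both schemes the new distance $r'$ to $\Gamma$ equals $\ell$ with probability $\lambda$, and $0$ otherwise. We will check that, for small $h$,

$$0\le\lambda\le1,\qquad\lambda\ell=r+O(h),\qquad r+c\sqrt h\le\ell\le C\sqrt h, \tag{19}$$

with $c>0$, and that for $p$-compatible $f$,

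$$|Q_hf(x)-\Theta_h^Lf(x)|\le Ch^p(h+r)\|f\|_{2p+2}. \tag{20}$$

### 6.1 Why (19) and (20) suffice

The telescoping sum of Lemma 6 gives error $O(h^p)$ once we know that

$$\mathbb E\sum_{k<N}r(X_k)\,1_{\{r(X_k)\le K\sqrt h\}}\le C(1+T). \tag{21}$$

Bounds of this type are central in [1, 5]. Here there is a short proof.

Let $\tilde r\in C_b^\infty$ be nonnegative and equal to $r$ near $\Gamma$. By (4) and (19), $|Q_h\tilde r-\tilde r|\le Ch$ everywhere. In the layer, (19) also gives

$$\operatorname{Var}r'=\lambda\ell(\ell-\lambda\ell)\ge c'\sqrt h\,(r-Ch).$$

The function $F(t)=\sqrt h\,e^{-t/\sqrt h}$ is convex on $[0,\infty)$. It satisfies $|F'|\le1$, and $F''\ge c''/\sqrt h$ on $[0,C\sqrt h]$. Taylor's formula therefore gives

$$Q_h(F\circ\tilde r)-F\circ\tilde r\ge-Ch+c'''\,r\,1_{\{r\le K\sqrt h\}} .$$

Sum along the chain and use $0\le F\le\sqrt h$. This proves (21).

### 6.2 Order 1 in any dimension

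Work in the unscaled chart $\Phi_z$, where $x=\Phi_z(r,0)$. At the origin, let $G$ have drift $g$ and diffusion matrix $A$. Let $L$ have drift $(b_1,b_\parallel)$ and diffusion matrix

$$\begin{pmatrix}a_1&a_1\eta^{\mathsf T}\\ a_1\eta&a_1\eta\eta^{\mathsf T}+S\end{pmatrix},\qquad a_1>0,\quad S\ge0.$$

With $\rho=\rho(z)$, put

$$\ell=\sqrt{r^2+a_1h},\qquad\theta=\frac{r(\ell-r)+\rho\ell h}{a_1+\ell(\rho-b_1)},\qquad\lambda=\frac{r^2+a_1\theta}{\ell^2}.$$

Draw $r'$ and two independent vectors $\xi,\xi'$ of independent random signs. Move to $\Phi_z(r',y')$, where

$$y'=(r'-\lambda\ell)\,\eta+\theta b_\parallel+(h-\theta)g+\sqrt\theta\,S^{1/2}\xi+\sqrt{h-\theta}\,A^{1/2}\xi' .$$

The parameter $\theta$ represents the time spent in the interior. Such a parameter is used in [3] at the boundary node of a one-dimensional grid.

*Verification.* Take $h$ so small that $\ell|b_1|\le a_1/2$. Then

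$$r(\ell-r)=\frac{ra_1h}{\ell+r}\le\frac{a_1h}2\le h(a_1-\ell b_1).$$

This gives $0\le\theta\le h$, hence $0\le\lambda\le1$. The definition of $\theta$ also gives $\lambda\ell=r+\theta b_1+(h-\theta)\rho$. So (19) holds. Moreover

$$\mathbb E(r'-r)^2=a_1\theta-2r\,\mathbb E(r'-r)=a_1\theta+O(hr).$$

Let $\bar L$ and $\bar B$ be the operators with coefficients frozen at the origin, and let $\Delta=(r'-r,y')$. The mean of $\Delta$ is the drift of $\theta\bar L+(h-\theta)\bar B$. Its second moments equal the diffusion matrix of that operator up to $O(h(h+r))$.

The sign vectors are symmetric and independent of $r'$. So the third moments of $\Delta$ are $O(h^2+\lambda\ell^3)=O(h(h+r))$. Its fourth moments are $O(h^2)$. Taylor's formula gives

$$Q_hf(x)-f(x)=\theta\bar Lf(x)+(h-\theta)\bar Bf(x)+O\big(h(h+r)\|f\|_4\big).$$

If $Lf(z)=Bf(z)$, then $\bar Lf(x)$ and $\bar Bf(x)$ both equal $Lf(x)+O(r\|f\|_3)$. This proves (20) with $p=1$.

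### 6.3 Order 2 in one dimension

Place the boundary point at $0$ with $D$ to its right, so that $r=x$. Let $a_0=a(0)$ and

$$c_1=\frac{\rho-b(0)}{a_0},\qquad c_2=\frac{(BL-L^2)(x+c_1x^2)\big|_{x=0}}{6a_0^2},\qquad c_3=\frac{\rho-2b(0)-a'(0)}{2a_0}.$$

Direct substitution shows that $f_1=x+c_1x^2+c_2x^4$ and $f_2=x^3+c_3x^4$ are 2-compatible at $0$. The scheme is

$$m_i=\Theta_h^Lf_i(x),\qquad\ell=\sqrt{\frac{m_2}{m_1}}+\frac{c_1-c_3}2\,\frac{m_2}{m_1},\qquad\lambda=\frac{m_1}{f_1(\ell)} .$$

*Verification.* At $x=0$, compatibility gives $m_1=\rho h+O(h^2)$ and $m_2=\frac32a_0\rho h^2$. In the layer,

$$\partial_xm_1=1+O(\sqrt h),\qquad \partial_xm_2=3x^2+3a_0h+O(h^{3/2}).$$

Hence

$$m_1=(x+\rho h)\big(1+O(\sqrt h)\big),\qquad m_2=\big(x^3+3a_0hx+\tfrac32a_0\rho h^2\big)\big(1+O(\sqrt h)\big).$$

The ratio of the two leading expressions lies between $x^2-\rho hx+\frac32a_0h$ and $x^2+3a_0h$. So $x^2+a_0h\le\ell^2\le Ch$ for small $h$. Also $\lambda\ell=m_1(1+O(\sqrt h))$ is positive and equals $x+O(h)$. In particular $0<\lambda<1$, and (19) holds.

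By construction $Q_hf_1=m_1$. Further,

$$\frac{f_2(\ell)}{f_1(\ell)}=\ell^2\big(1+(c_3-c_1)\ell+O(h)\big)=\frac{m_2}{m_1}\big(1+O(h)\big).$$

Therefore $Q_hf_2=m_2(1+O(h))=m_2+O(h^2(x+h))$.

For a 2-compatible $f$, put $e=f-f(0)-f'(0)f_1-f'''(0)f_2/6$. Then $e$, $e'$ and $e'''$ vanish at $0$. The two compatibility conditions then force $e''(0)=e^{(4)}(0)=0$. Consequently

$$|Q_he(x)|+|\Theta_h^Le(x)|\le C\big(\lambda\ell^5+x^5+hx^3+h^2x\big)\|f\|_5\le Ch^2(x+h)\|f\|_5 .$$

This proves (20) with $p=2$ and completes the proof of Theorem 3. ∎

## References

1. C. Jiang, M. Holmes-Cerfon, *A modified Euler–Maruyama method to simulate a one-dimensional sticky diffusion*, arXiv:2606.27259.
2. A. Sharma, *Weak approximation of stochastic differential equations with sticky boundary conditions*, arXiv:2508.06487.
3. C. Meier, L. Li, G. Zhang, *Markov chain approximation of one-dimensional sticky diffusions*, arXiv:1910.14282.
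4. C. Meier, L. Li, G. Zhang, *Simulation of multidimensional diffusions with sticky boundaries via Markov chain approximation*, arXiv:2107.04260.
5. B. Leimkuhler, A. Sharma, M. V. Tretyakov, *Simplest random walk for approximating Robin boundary value problems and ergodic limits of reflected diffusions*, arXiv:2006.15670.
6. T. Lyons, N. Victoir, *Cubature on Wiener space*, Proc. R. Soc. Lond. A 460 (2004), 169–198.
7. S. Kusuoka, *Approximation of expectation of diffusion process and mathematical finance*, Adv. Stud. Pure Math. 31 (2001), 147–165.
8. C. Reisinger, *The non-locality of Markov chain approximations to two-dimensional diffusions*, arXiv:1605.06348.
9. F. Cosentino, H. Oberhauser, A. Abate, *Markov chain approximations to stochastic differential equations by recombination on lattice trees*, arXiv:2111.03497.
10. O. A. Ladyženskaja, V. A. Solonnikov, N. N. Ural'ceva, *Linear and Quasi-linear Equations of Parabolic Type*, AMS, 1968.
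11. C. Graham, *The martingale problem with sticky reflection conditions, and a system of particles interacting at the boundary*, Ann. Inst. H. Poincaré Probab. Statist. 24 (1988), 45–72.
12. N. Ikeda, S. Watanabe, *Stochastic Differential Equations and Diffusion Processes*, North-Holland, 1981.
13. M. H. Protter, H. F. Weinberger, *Maximum Principles in Differential Equations*, Prentice-Hall, 1967.
14. A. Basti, J. Berry, F. Camilli, *Markov chain approximation of sticky diffusions and Hamilton–Jacobi–Bellman equations on networks*, arXiv:2607.26709.
15. T. Shardlow, *Sticky CIR process with potential: invariant measure and exact sampling*, arXiv:2605.13648.
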